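\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=$\mathrm{(\alph*)}$,leftmargin=8mm,itemsep=1mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bbF{\mathbb F}
\def\bbN{\mathbb N}
\def\bbQ{\mathbb Q}
\def\bbZ{\mathbb Z}
\def\calF{\mathcal F}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[Integral indecomposables for divisible roots]
{Integral indecomposable representations of quivers and divisible roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of realizing a positive root of a quiver by a single representation over $\bbZ$ which is indecomposable over every field. We solve it for all imaginary roots, divisible or not, whose conjugate in the fundamental region has a support containing an unoriented cycle. This gives a complete answer for the quivers whose full subtrees are all of Dynkin type. The case of divisible roots for which this support is a tree is left open.
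\end{abstract}

\section{Introduction and notation}

\subsection{Introduction}

Let $Q$ be a finite quiver without loops. By Kac's theorem \cite{K80}, the dimension vectors of the indecomposable representations of $Q$ over an algebraically closed field are the positive roots of the Kac-Moody algebra of $Q$. The answer is the same for all such fields. The positivity of the Kac polynomials \cite{CBV}, \cite{HLRV} implies further that each positive root carries an absolutely indecomposable representation over each finite field. These results do not tell whether one set of matrices can serve all fields at once.

Let us say that a representation $L$ of $Q$ in free abelian groups of finite rank is \emph{universally indecomposable} if $L\otimes k$ is indecomposable for every field $k$. We are interested in the following question.

\medskip
\noindent\emph{Is every positive root the rank vector of a universally indecomposable representation?}
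\medskip

For real Schur roots the answer is positive, by Crawley-Boevey's work on rigid integral representations \cite{CB96}. The question is close to Ringel's problem \cite[Problem~9]{R02}, which asks for an indecomposable tree module for each root. Indeed, a tree module is given by matrices with entries $0$ and $1$, and a tree module which stays indecomposable in every characteristic is universally indecomposable. Indecomposable tree modules are known to exist for real Schur roots \cite{R98}, for generalized Kronecker quivers \cite{W10}, \cite{R13}, and for imaginary Schur roots and isotropic roots \cite{W12}. A non-Schur root is much less accessible, because its indecomposable representations lie in a proper closed subset of the representation space.

Our condition on the root depends only on its orbit under the Weyl group $W$, so it makes no difference between Schur and non-Schur roots. A positive imaginary root $v$ has a unique $W$-conjugate $v^\circ$ in the fundamental region. We call the full subquiver on the support of $v^\circ$ the \emph{core} of $v$. It is connected and it is not of Dynkin type. A connected quiver is a \emph{tree} if its underlying graph has no cycle, where two parallel edges count as a cycle.

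\begin{theorem}[prop.~\ref{prop:indivisible}, thm~\ref{thm:cover}, \S\ref{sec:end}]\label{thm:main}
Let $v$ be a positive imaginary root whose core is not a tree.
\begin{enumerate}
\item There is an infinite cyclic covering $\pi:\widehat Q\to Q$ and an indivisible positive root of $\widehat Q$ whose image by $\pi$ is $v$.
\item There is a universally indecomposable representation of $Q$ of rank $v$.
\end{enumerate}
\end{theorem}

The proof has two steps. For an indivisible root, we take an absolutely indecomposable representation over $\bbQ$, given by the deformed preprojective algebra as in \cite{CBV}. We then change its lattice at finitely many primes by the method of Thompson \cite{T67} and Ribet \cite{Ri76}. This step is a combination of known techniques. It breaks down for a divisible root, because a reduction may then split into Galois conjugate summands for every choice of lattice, see Remark~\ref{rem:fail}. The main point of the paper is the second step, which is Part (a) of the theorem: on a suitable covering the divisibility disappears. Coverings and lifts of roots were used for Ringel's problem by Weist \cite{W15}. What we add is that a divisible root has an \emph{indivisible} lift.

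Real roots are indivisible, so they are covered by the first step. We deduce the following.

\begin{corollary}\label{cor:main}
\hfill
\begin{enumerate}
\item Assume that each full subquiver of $Q$ which is a tree is of Dynkin type. Then every positive root of $Q$ is the rank vector of a universally indecomposable representation. This applies to every quiver without a full subquiver of type $D_4$.
\item Assume that $Q$ is connected and is not a tree. Then the same holds for every positive imaginary root all of whose $W$-conjugates have full support.
\end{enumerate}
\end{corollary}

We do not answer the question in full. Our method gives nothing for a divisible root whose core is a tree, because a tree has no nontrivial connected covering. We also make no claim that the representations we construct are tree modules.

\subsection{Notation}
Let $I$ and $\Omega$ be the sets of vertices and arrows of $Q$, and let $s,t:\Omega\to I$ be the source and the target. Multiple arrows and oriented cycles are allowed. Let $\delta_i$, $i\in I$, be the standard basis of $\bbZ I$. For $v,w\in\bbZ I$ and $\lambda\in\bbQ^I$ we set
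$$\lambda\cdot v=\sum_{i\in I}\lambda_iv_i,\qquad
(v,w)=2\sum_{i\in I}v_iw_i-\sum_{a\in\Omega}\big(v_{s(a)}w_{t(a)}+v_{t(a)}w_{s(a)}\big).$$
The group $W$ is generated by the reflections $s_i(v)=v-(v,\delta_i)\delta_i$. A vector is indivisible if the gcd of its coordinates is $1$. This gcd is $W$-invariant. The fundamental region $\calF$ is the set of nonzero $v\in\bbN I$ with connected support such that $(v,\delta_i)\leqslant0$ for all $i$. A representation over a field is absolutely indecomposable if it is indecomposable over an algebraic closure. It is then indecomposable over every field extension.

\section{Indivisible roots}

\subsection{Roots}
We first collect the properties of roots that we need. By \cite[prop.~5.2, thm.~5.4]{K90}, the set of positive imaginary roots is $W\calF$, and each of its orbits meets $\calF$ exactly once. A root is real if $(v,v)=2$ and imaginary if $(v,v)\leqslant 0$. By \cite[prop.~5.1]{K90}, if $\rho$ is a real root and $v\neq\pm\rho$ is a root, then
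\begin{equation}\label{string}
v+k\rho\ \text{ is a root for each integer $k$ between $0$ and $-(v,\rho)$.}
\end{equation}

\begin{lemma}\label{lem:roots}
Let $v,w$ be positive roots.
\begin{enumerate}
\item If $v,w$ are imaginary then $(v,w)\leqslant0$.
\item If $(v,w)<0$ then $v+w$ is a root.
\item If $(v,w)>0$ and $v\neq w$ then $v-w$ is a root.
\item If $v$ is not simple then $v=v'+k\delta_i$ for some $i\in I$, some positive root $v'$, and some integer $k$ with $1\leqslant k\leqslant-(v',\delta_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove (a), conjugate $v$ into $\calF$ and note that $w$ remains positive.

If $v$ or $w$ is real, then (b) follows from \eqref{string}. If both are imaginary, conjugate the pair so that the height of $v+w$ is minimal. Then $(v+w,\delta_i)\leqslant0$ for all $i$. The supports of $v$ and $w$ are connected, and their union is connected because $(v,w)\neq0$. Hence $v+w\in\calF$.

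In (c) one of the two roots is real by (a), so \eqref{string} applies.

Let us prove (d). If $(v,\delta_i)>0$ for some $i$, take $v'=s_i(v)$. Otherwise, choose $i$ such that $v'=v-\delta_i$ is a root. This is possible because the positive part of the Kac-Moody algebra is generated by the simple root spaces. Then $(v',\delta_i)\leqslant-2$, and we take $k=1$.
\end{proof}

\subsection{Rational representations}
Let $\lambda\in\bbQ^I$. A module over the deformed preprojective algebra $\Pi^\lambda$ is a representation $x=(x_a)$ of $Q$ on an $I$-graded vector space $V$, together with linear maps $\xi_a:V_{t(a)}\to V_{s(a)}$ such that $\sum_a[x_a,\xi_a]$ acts on $V_i$ by $\lambda_i$. We use the following facts.

\begin{itemize}[leftmargin=6mm,itemsep=1mm]
\item[(P1)] A representation $x$ extends to a $\Pi^\lambda$-module if and only if $\sum_i\lambda_i\Tr(f_i)=0$ for all $f\in\End(x)$, see \cite[\S3]{CB01}. This holds over any field containing $\bbQ$, because the linear maps $\xi\mapsto\sum_a[x_a,\xi_a]$ and $f\mapsto([f,x_a])_a$ are transpose to each other.
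\item[(P2)] If $\lambda_i\neq0$, there is an equivalence between the categories of finite dimensional modules over $\Pi^\lambda$ and $\Pi^{\lambda\circ s_i}$. It is defined over $\bbQ$ and acts by $s_i$ on dimension vectors, see \cite[thm.~5.1]{CBH}.
\item[(P3)] If $v\in\calF$ is indivisible, the indecomposable complex representations of dimension $v$ contain a dense open subset of the representation space, see \cite[\S2]{K80}, \cite[\S3]{KR}.
\end{itemize}

The next lemma is essentially contained in \cite{CBV}. We give the proof to keep track of the field of definition.

\begin{lemma}\label{lem:rational}
An indivisible positive root $v$ is the dimension vector of an absolutely indecomposable representation over $\bbQ$.
\end{lemma}

\begin{proof}
Choose positive roots $v=v^0,v^1,\dots,v^r$ with $v^k=s_{i_k}(v^{k-1})$ of decreasing heights, such that $v^r$ is simple or lies in $\calF$. Set $\rho^k=s_{i_1}\cdots s_{i_{k-1}}(\delta_{i_k})$. Since $v^{k-1}\neq\delta_{i_k}$, the vector $\rho^k$ is not proportional to $v$. Since $v$ is indivisible, no vector $u\in\bbN I$ with $0<u<v$ is proportional to $v$. So there is $\lambda\in\bbQ^I$ with $\lambda\cdot v=0$ which vanishes on none of the $\rho^k$ and on none of these $u$. Set $\lambda^k=\lambda\circ s_{i_1}\cdots s_{i_k}$. Then $\lambda^r\cdot v^r=0$, and $\lambda^k\cdot\delta_{i_k}=-\lambda\cdot\rho^k\neq0$.

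There is an absolutely indecomposable representation of dimension $v^r$ over $\bbQ$. This is clear if $v^r$ is simple, and it follows from (P3) and the density of rational points otherwise. Each of its endomorphisms is the sum of a scalar and a nilpotent one. Hence it extends to a $\Pi^{\lambda^r}$-module by (P1). Applying (P2) $r$ times, we get a $\Pi^\lambda$-module $(x,\xi)$ of dimension $v$ over $\bbQ$.

Let $e$ be an idempotent endomorphism of $x$ over $\overline\bbQ$, and let $u$ be the dimension vector of its image. By (P1) we have $\lambda\cdot u=0$. Thus $u=0$ or $u=v$.
\end{proof}

\subsection{Lattices}
Let $M$ be an absolutely indecomposable representation over $\bbQ$. A \emph{lattice} in $M$ is a finitely generated $I$-graded subgroup which spans $M$ and is stable by the arrows. Multiplying all arrows by a common nonzero integer does not change $\End(M)$. After doing so, we may assume that $M$ has a lattice. The following lemma is a version of the arguments in \cite{T67}, \cite{Ri76}.

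\begin{lemma}\label{lem:lattice}
Let $L$ be a lattice in $M$.
\begin{enumerate}
\item $L/pL$ is absolutely indecomposable for all but finitely many primes $p$.
\item For each prime $p$ there is a lattice $L'\subset L$ of $p$-power index such that $L'/pL'$ is indecomposable over $\bbF_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $E=\End(L)$ is the kernel of a homomorphism between free abelian groups of finite rank. If $p$ does not divide the order of the torsion of the cokernel, then $\End(L/pL)=E/pE$. The algebra $E\otimes\bbQ=\End(M)$ is the sum of $\bbQ$ and a nilpotent ideal. The image of $E$ in $\bbQ$ is a subring which is finitely generated as a group, so it is $\bbZ$. Hence $E/pE$ is the sum of $\bbF_p$ and a nilpotent ideal. This proves (a).

Let us prove (b). Assume that $L/pL=A\oplus B$ with $A,B\neq0$. It is enough to find a lattice $L'\subset L$ of $p$-power index such that $L'/pL'$ is a nonsplit extension $N$ between $A$ and $B$. Indeed, if $0\to B\to N\to A\to0$ does not split, then $\Hom(A,N)\to\End(A)$ is not onto. Therefore
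$$\dim\End(N)\leqslant\dim\Hom(A\oplus B,N)<\dim\End(A\oplus B),$$
and we conclude by induction on the dimension of the endomorphism algebra.

A \emph{lift of $A$ of order $r$} is a subrepresentation of $L/p^rL$ which is a direct summand as an $I$-graded $\bbZ/p^r$-module and whose image in $L/pL$ is $A$. These lifts form an inverse system of finite sets. If both $A$ and $B$ had lifts of all orders, then $L\otimes\bbZ_p$ would contain subrepresentations which are direct summands as $\bbZ_p$-modules and reduce to $A$ and $B$. By Nakayama's lemma it would be their direct sum. This is impossible, because $M\otimes\bbQ_p$ is indecomposable. So we may assume that $A$ has a lift $U$ of maximal order $r\geqslant1$.

Let $L'$ be the inverse image of $U$ in $L$. Write $L\otimes\bbZ_p=L_1\oplus L_2$ as an $I$-graded $\bbZ_p$-module, where $L_1$ reduces to $U$ modulo $p^r$ and $L_2$ reduces to $B$ modulo $p$. Then $L'\otimes\bbZ_p=L_1\oplus p^rL_2$. An arrow acts on $L\otimes\bbZ_p$ and on $L'\otimes\bbZ_p$ by integral block matrices of the form
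$$\begin{pmatrix}x_{11}&x_{12}\\ p^ry&x_{22}\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}x_{11}&p^rx_{12}\\ y&x_{22}\end{pmatrix}$$
respectively, with $x_{12}\equiv0$ modulo $p$. Thus $L'/pL'$ is an extension of $A$ by $B$. If it splits, there is an $I$-graded map $h:L_1\to L_2$ such that
$$y+x_{22}h\equiv hx_{11}\pmod p$$
for all arrows. The graph of $p^rh$ is then stable by the arrows modulo $p^{r+1}$. So it is a lift of $A$ of order $r+1$, contrary to the choice of $r$.
\end{proof}

\begin{proposition}\label{prop:indivisible}
An indivisible positive root $v$ is the rank vector of a universally indecomposable representation.
\end{proposition}

\begin{proof}
Take $M$ as in Lemma~\ref{lem:rational}, and take a lattice $L$ in $M$. Passing to a sublattice of $p$-power index does not change the reductions modulo the other primes. By Lemma~\ref{lem:lattice}, after finitely many such changes, $L/pL$ is indecomposable over $\bbF_p$ for all $p$.

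The quotient of $\End(L/pL)$ by its radical is then a finite field $\bbF_{p^k}$. Over $\overline\bbF_p$ the representation $L/pL$ is the direct sum of $k$ indecomposable representations which are Galois conjugate. They have the same dimension vector, so $k$ divides $v$. Hence $k=1$. We deduce that $L$ is absolutely indecomposable over every prime field.
\end{proof}

\begin{remark}\label{rem:fail}
For a divisible root no choice of lattice need succeed. Let $Q$ have two vertices and three parallel arrows, and let $v=(2,2)$. Choose integral matrices $X,Y$ which generate the algebra of $2\times2$ matrices over $\bbQ$, such that the characteristic polynomial of $X$ is irreducible modulo $p$. The representation $M=(1,X,pY)$ has endomorphism algebra $\bbQ$.

Let $(x_1,x_2,x_3)$ be the reduction modulo $p$ of any lattice in $M$. A change of lattice multiplies the form $\det(t_1x_1+t_2x_2+t_3x_3)$ by a constant. So, modulo $p$, this form equals $c\det(t_1+t_2X)$ for some $c\in\bbF_p$. If $c=0$, then over $\overline\bbF_p$ the $x_j$ have a common kernel vector or their images lie in a common line, and a simple summand splits off. If $c\neq0$, choose an eigenbasis of $x_1^{-1}x_2$ over $\bbF_{p^2}$ whose two vectors are exchanged by the Frobenius. In this basis we have
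$$x_1^{-1}x_3=\begin{pmatrix}b&d\\ d^p&b^p\end{pmatrix}.$$
Since the determinant does not depend on $t_3$ and the two eigenvalues are distinct, we get $b=0$, and then $d=0$. In both cases the reduction is not absolutely indecomposable.
\end{remark}

\section{From divisible to indivisible roots}

\subsection{Cyclic coverings}
Fix an arrow $a\in\Omega$. Let $\widehat Q$ be the quiver with set of vertices $\widehat I=I\times\bbZ$ and with arrows
\begin{align*}
(b,m)&:(s(b),m)\to(t(b),m),\qquad b\in\Omega\setminus\{a\},\ m\in\bbZ,\\
(a,m)&:(s(a),m)\to(t(a),m+1),\qquad m\in\bbZ.
\end{align*}
Let $\pi:\widehat Q\to Q$ be the projection, and let $z$ be the automorphism of $\widehat Q$ which adds $1$ to $m$. We use the same symbols for the induced maps on the lattice $\bbZ\widehat I=\bbZ[z^{\pm1}]^I$ of finitely supported vectors. A root of $\widehat Q$ is a root of some finite full subquiver. The results of \S2 apply to $\widehat Q$, since each use involves only finitely many vertices. For $\gamma,\gamma'\in\bbZ\widehat I$ we have
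\begin{equation}\label{push}
\sum_{m\in\bbZ}(z^m\gamma,\gamma')=(\pi\gamma,\pi\gamma'),
\end{equation}
where almost all terms vanish.

Since $Q$ has no loop, the vertices of $\widehat Q$ over a given $i\in I$ are pairwise non adjacent. So the product $\hat s_i=\prod_ms_{(i,m)}$ is a well-defined automorphism of $\bbZ\widehat I$. It takes roots to roots and indivisible vectors to indivisible vectors. By \eqref{push} we have
\begin{equation}\label{weyl}
\pi\circ\hat s_i=s_i\circ\pi.
\end{equation}

For a representation $L$ of $\widehat Q$ of finite total rank, let $\pi_*L$ be the representation of $Q$ such that $(\pi_*L)_i=\bigoplus_mL_{(i,m)}$. Part (a) of the next lemma is due to Gabriel \cite{G81} and Gordon--Green \cite{GG82}. For Part (b), compare \cite{W15}.

\begin{lemma}\label{lem:cover}
\hfill
\begin{enumerate}
\item If $L$ is universally indecomposable, then so is $\pi_*L$.
\item Each positive root of $Q$ is the image by $\pi$ of a positive root of $\widehat Q$.
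\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be an algebraically closed field. The finite dimensional algebra $E=\End(\pi_*L\otimes k)$ is $\bbZ$-graded, and its degree zero part is the local algebra $\End(L\otimes k)$. So a homogeneous element of $E$ is either invertible of degree zero or nilpotent. The span of the nilpotent homogeneous elements is therefore a two-sided ideal of codimension one. Each of its elements has trace zero on each simple $E$-module, so this ideal is the radical. Hence $E$ is local, proving (a).

We prove (b) by induction on the height, the case of a simple root being clear. Write $v=v'+k\delta_i$ as in Lemma~\ref{lem:roots}(d), and let $\gamma'$ be a positive root over $v'$. By \eqref{push} we have $\sum_m(\gamma',\delta_{(i,m)})\leqslant-k$. Thus there are integers $k_m$ with sum $k$ such that
$$0\leqslant k_m\leqslant\max\big(0,-(\gamma',\delta_{(i,m)})\big).$$
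The simple roots $\delta_{(i,m)}$ are pairwise orthogonal. Applying \eqref{string} to them one after the other, we see that $\gamma'+\sum_mk_m\delta_{(i,m)}$ is a root. Its image is $v$.
\end{proof}

\subsection{Translates of a lift}
Fix $u\in\calF$ such that the full subquiver $Q_u$ on its support is not a tree. From now on we take for $a$ an arrow which lies on a cycle of the underlying graph of $Q_u$. Then $Q_u$ stays connected when $a$ is removed. Hence $\pi^{-1}(Q_u)$ is connected and infinite.

Let $\gamma$ be a positive root of $\widehat Q$ with $\pi\gamma=u$. We set
$$c_m=(\gamma,z^m\gamma)=c_{-m},\qquad m\in\bbZ.$$

\begin{lemma}\label{lem:translates}
\hfill
\begin{enumerate}
\item We have $c_m\leqslant0$ for all $m\neq0$.
\item We have $c_m<0$ for some $m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\neq0$. We have $\gamma\neq z^m\gamma$, because the support of $\gamma$ is finite. If $c_m>0$, then $\gamma-z^m\gamma$ is a root by Lemma~\ref{lem:roots}(c). But a root is positive or negative, so it is not killed by $\pi$. This proves (a).

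Let us prove (b). Assume that $c_m=0$ for all $m\neq0$. By \eqref{push} we have $(\gamma,\gamma)=(u,u)\leqslant0$. So $\gamma$ and its translates are imaginary. We claim that
\begin{equation}\label{claim}
(\gamma,\delta_x)\leqslant0,\qquad x\in\widehat I.
\end{equation}
Assume that $(\gamma,\delta_x)>0$. Since $u\in\calF$, the formula \eqref{push} gives
$$\sum_m(z^m\gamma,\delta_x)=(u,\delta_{\pi(x)})\leqslant0.$$
Hence $(z^m\gamma,\delta_x)<0$ for some $m\neq0$. Then the positive imaginary roots $s_x(\gamma)$ and $z^m\gamma$ satisfy
$$(s_x(\gamma),z^m\gamma)=c_m-(\gamma,\delta_x)(\delta_x,z^m\gamma)>0.$$
This contradicts Lemma~\ref{lem:roots}(a), proving the claim.

The support of $\gamma$ is a nonempty finite subset of the infinite connected quiver $\pi^{-1}(Q_u)$. So this quiver has a vertex $x$ outside $\supp(\gamma)$ which is adjacent to $\supp(\gamma)$. We have $(\gamma,\delta_x)<0$. Since $u_{\pi(x)}>0$, the vertex $x$ lies in the support of $z^m\gamma$ for some $m$, and necessarily $m\neq0$. From \eqref{claim} we deduce that
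$$c_m=\sum_{y\in\widehat I}(z^m\gamma)_y\,(\gamma,\delta_y)<0,$$
which is a contradiction. Thus some $c_m$ with $m\neq0$ is nonzero, and (b) follows from (a).
\end{proof}

\begin{theorem}\label{thm:cover}
Assume that $u$ is indivisible. For each $n\geqslant1$ and each $w\in W$, there is an indivisible positive root of $\widehat Q$ whose image by $\pi$ is $n\,w(u)$.
\end{theorem}

\begin{proof}
Choose $\gamma$ over $u$ by Lemma~\ref{lem:cover}(b), and choose $m>0$ with $c_m<0$ by Lemma~\ref{lem:translates}(b). For $r\geqslant1$ set
$$\gamma_r=\big(1+z^m+\cdots+z^{(r-1)m}\big)\,\gamma.$$
Lemma~\ref{lem:translates} yields
$$(\gamma_r,z^{rm}\gamma)=c_m+c_{2m}+\cdots+c_{rm}<0.$$
By Lemma~\ref{lem:roots}(b) and induction on $r$, each $\gamma_r$ is a positive root. We have $\pi\gamma_n=nu$.

Let $\ell$ be a prime. The vector $\gamma$ is nonzero modulo $\ell$, because $\pi\gamma=u$ is indivisible. The polynomial $1+z^m+\cdots+z^{(n-1)m}$ is also nonzero modulo $\ell$. Since $\bbF_\ell[z^{\pm1}]$ is an integral domain, $\gamma_n$ is nonzero modulo $\ell$. Hence $\gamma_n$ is indivisible.

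Finally, write $w=s_{i_1}\cdots s_{i_k}$. Then $\hat s_{i_1}\cdots\hat s_{i_k}(\gamma_n)$ is an indivisible root. By \eqref{weyl} its image is $n\,w(u)$. This vector is positive, so the root is positive as well.
\end{proof}

\subsection{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Write $v=w(v^\circ)$ and $v^\circ=nu$ with $u$ indivisible. Then $u\in\calF$, and $Q_u$ is the core of $v$. So Part (a) follows from Theorem~\ref{thm:cover}.

Let $\widehat v$ be the root given by Part (a). Applying Proposition~\ref{prop:indivisible} to a finite full subquiver of $\widehat Q$ which contains its support, we get a universally indecomposable representation $L$ of $\widehat Q$ of rank $\widehat v$. The representation $\pi_*L$ has rank $v$, and it is universally indecomposable by Lemma~\ref{lem:cover}(a). This proves Part (b).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:main}$]
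Let us prove (a). A real root is indivisible, so Proposition~\ref{prop:indivisible} applies to it. The core of an imaginary root is not of Dynkin type. By hypothesis it is not a tree, so Theorem~\ref{thm:main} applies. If $Q$ has no full subquiver of type $D_4$, then a full subtree has no vertex of valency $\geqslant3$, hence it is of type $A$.

In Part (b) the core of the root is $Q$ itself, and Theorem~\ref{thm:main} applies again.
\end{proof}

\end{document}
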